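\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ques}[prop]{Question}
\newtheorem*{thea}{Theorem A}
\newtheorem*{theob}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\osc}{\operatorname{osc}}

\title[Critical constant and optimal boundary regularity]{The critical constant and optimal boundary regularity in the exterior Dirichlet problem for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exterior Dirichlet problem for $\det(D^2u)=1$ with prescribed quadratic asymptotics is solvable exactly when the constant term $c$ is at least a critical value $C_*$. We show that $C_*$ is the only value for which the tangential Hessian of the solution degenerates somewhere on the boundary. For smooth data, the solution is smooth up to the boundary if and only if $c>C_*$. The critical solution is $C^{1,1/n}$ up to the boundary, and this exponent is optimal. We also determine, up to constant factors, the normal growth of every solution at every boundary point.
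\end{abstract}

\maketitle

\section{Introduction}

By the theorem of J\"orgens \cite{J}, Calabi \cite{Calabi} and Pogorelov \cite{P}, the only entire convex solutions of $\det(D^2u)=1$ are quadratic polynomials. Caffarelli and Li \cite{CL} showed that, for $n\geq3$, a solution defined outside a bounded set still approaches such a polynomial at infinity. This leads to the exterior Dirichlet problem
\begin{align}\label{problem}
\begin{cases}
\det(D^2u)=1 \quad \text{in } \Omega:=\R^n\setminus \bar{D},\\
u=\varphi\quad \text{on } \partial D,\\
\lim_{|x|\rightarrow\infty}|u(x)-Q_c(x)|=0,\qquad Q_c(x):=\frac{1}{2}x^TAx+b\cdot x+c.
\end{cases}
\end{align}
Throughout the paper $n\geq 3$, and $D\subset\R^n$ is a smooth bounded domain which is strictly convex, in the sense that the principal curvatures of $\partial D$ are positive. The matrix $A$ is symmetric and positive definite with $\det A=1$, $b\in\R^n$, and solutions are locally convex.

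Problem (\ref{problem}) was solved for large $c$ in \cite{CL}. The full range of $c$ was found by Li and Lu.

\begin{thea}[\cite{LL}]
Let $\varphi\in C^2(\partial D)$. There is a constant $C_*=C_*(n,D,\varphi,A,b)$ such that (\ref{problem}) has a viscosity solution if and only if $c\geq C_*$. The solution $u_c$ is unique and belongs to $C^\infty(\Omega)\cap C^0(\bar\Omega)$.
\end{thea}

The same paper treats the perturbed right hand sides of \cite{BLZ}. Wang and Bao \cite{WB2} later extended Theorem A to semi-convex data on $C^1$ domains with a uniform enclosing sphere condition. In these results $C_*$ is obtained as an infimum, and the solutions are only shown to be continuous up to $\partial D$.

On non-convex domains, the known route to boundary regularity is the theorem of Guan and Spruck \cite{GS} and Guan \cite{G}, which requires a subsolution that is smooth up to the boundary. For exterior problems for $k$-Hessian equations, Li and Xiao \cite{LX} used subsolutions to obtain smooth solutions for large $c$, and Bao and Jiang \cite{BJ} studied the critical constant for $2\leq k\leq n-1$. Boundary estimates on annular domains under mixed boundary conditions are given in \cite{EK}.

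The radial case, studied in \cite{WB1}, shows that regularity can be lost. If $D=B_1$, $\varphi=0$, $A=I$ and $b=0$, then
\begin{align*}
u_c(x)=\int_1^{|x|}(r^n-1+m^n)^{\frac1n}\,dr,\qquad m=m(c)\geq0.
\end{align*}
The critical solution corresponds to $m=0$, and it is exactly $C^{1,1/n}$ at $\partial B_1$. This suggests the following question.

\begin{ques}\label{q}
For general data, which property singles out $u_{C_*}$ among the solutions $u_c$? What is the optimal regularity of $u_c$ up to $\partial D$?
\end{ques}

We answer both parts. Let $\nu$ be the unit normal of $\partial D$ pointing into $\Omega$, and let $\II>0$ be the second fundamental form. Write $\nabla\varphi$ and $\nabla^2\varphi$ for the gradient and Hessian of $\varphi$ on $\partial D$. The \emph{tangential Hessian} of $u_c$ at $y\in\partial D$ is
\begin{align*}
M_c(y):=\nabla^2\varphi(y)+\partial_\nu u_c(y)\,\II(y).
\end{align*}
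It is the restriction of $D^2u_c(y)$ to the tangent plane whenever $u_c$ is $C^2$ up to $y$, but its definition involves only first derivatives of $u_c$. Our first result has the same hypotheses as Theorem A.

\begin{theo}\label{thm1}
Let $\varphi\in C^2(\partial D)$. For every $c\geq C_*$ we have $u_c\in C^1(\bar\Omega)$ and $M_c\geq0$. Moreover:
\begin{enumerate}
\item[(i)] If $c>C_*$, then $M_c$ is positive definite at every point of $\partial D$. If in addition $\varphi\in C^{j,\beta}(\partial D)$ with $j\geq2$ and $0<\beta<1$, then $u_c\in C^{j,\beta}_{loc}(\bar\Omega)$.
\item[(ii)] If $c=C_*$, then $\det M_c(y)=0$ for some $y\in\partial D$, and $D^2u_c$ is unbounded in every neighborhood of every such point.
\end{enumerate}
\end{theo}

In particular, for smooth $\varphi$, problem (\ref{problem}) has a solution in $C^\infty(\bar\Omega)$ if and only if $c>C_*$. The second result describes the singularity at $c=C_*$ and the way it forms as $c$ decreases to $C_*$. For $y\in\partial D$ and $t>0$ put
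\begin{align*}
E_c(y,t):=\frac{u_c(y+t\nu(y))-\varphi(y)}{t}-\partial_\nu u_c(y)\geq0.
\end{align*}

\begin{theo}\label{thm2}
Let $\varphi\in C^{2,1}(\partial D)$ and $\bar c>C_*$. There is a constant $C$, depending only on $n,D,\varphi,A,b$ and $\bar c$, such that for all $C_*\leq c\leq\bar c$, $y\in\partial D$ and $0<t\leq1$,
\begin{align}\label{profile}
C^{-1}t\leq E_c(y,t)\det\big(M_c(y)+E_c(y,t)I\big)\leq Ct.
\end{align}
\end{theo}

\begin{coro}\label{cor}
Under the hypotheses of Theorem \ref{thm2}, the following hold.
\begin{enumerate}
\item[(i)] $u_c\in C^{1,1/n}_{loc}(\bar\Omega)$, with bounds uniform in $c\in[C_*,\bar c]$.
\item[(ii)] If the kernel of $M_{C_*}(y)$ has dimension $k$, then
\begin{align*}
u_{C_*}(y+t\nu(y))-\varphi(y)-t\,\partial_\nu u_{C_*}(y)
\end{align*}
lies between two positive multiples of $t^{1+\frac1{k+1}}$ for $0<t\leq1$.
\item[(iii)] The critical solution is never in $C^{1,\alpha}_{loc}(\bar\Omega)$ with $\alpha>\frac12$. If $\varphi$ is constant, then for any $D$, $A$ and $b$ it is not in $C^{1,\alpha}_{loc}(\bar\Omega)$ with $\alpha>\frac1n$.
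\item[(iv)] For $C_*<c\leq\bar c$, the product $\sup_\Omega|D^2u_c|\cdot\min_{\partial D}\det M_c$ lies between two positive constants independent of $c$.
\end{enumerate}
\end{coro}

The main point of these results is that they require no nondegeneracy at the boundary. The estimates of Caffarelli, Nirenberg and Spruck \cite{CNS}, Trudinger and Wang \cite{TW} and Savin \cite{S2} all pass through a positive lower bound for the tangential Hessian. By Theorem \ref{thm1}, this bound always fails at $c=C_*$. We use instead the thin region between $\partial D$ and a tangent plane. If a sublevel set of $u_c$ is long in a tangential direction, then it extends deep into this region, and the equation limits its volume.

Volume estimates for boundary sections, and quadratic barriers adapted to them, are ideas from \cite{TW,S2}. We also apply Savin's theorems directly at the scales where the problem is nondegenerate. The exponent $1+\frac1n$ is familiar from the Monge-Amp\`ere obstacle problem \cite{S1,HTW,JTX}, where the boundary is free and not prescribed.

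Section 2 contains the proof of Theorem \ref{thm1}. We first bound the size of tangential sections in Lemma \ref{thick}, deduce $C^1$ regularity in Proposition \ref{C1}, and characterize $C_*$ in Proposition \ref{threshold}. Theorem \ref{thm2} is proved in Section 3. The lower bound is Lemma \ref{height}, and the upper bound is split between Proposition \ref{large} and Proposition \ref{small} according to the scale. In Section 4 we deduce Corollary \ref{cor}. Two auxiliary regularity lemmas are proved in the appendix.

\section{Boundary data of class $C^2$}

In this section we prove Theorem \ref{thm1}. Fix $c\in[C_*,\bar c]$ and write $u=u_c$, $M=M_c$, $E=E_c$. A constant is called \emph{universal} if it depends only on $n,D,\varphi,A,b,\bar c$. Unless stated otherwise, $C$ is universal, $X\lesssim Y$ means $X\leq CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. The comparison principle (see \cite[Proposition 2.1]{CL}) gives $u_{C_*}\leq u\leq u_{C_*}+\bar c-C_*$, so $u$ is universally bounded on bounded sets.

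Let $d$ be the distance to $D$, and let $\pi:\bar\Omega\to\partial D$ be the nearest point projection. For $y\in\partial D$ put
\begin{align*}
\Pi_y=\{x:(x-y)\cdot\nu(y)\geq0\},\qquad \lambda(y)=\min\{s:\nabla^2\varphi(y)+s\,\II(y)\geq0\}.
\end{align*}
The function $u$ is convex on each half space $\Pi_y\subset\bar\Omega$, and $\lambda$ is continuous. Until $C^1$ regularity is established, $u_\nu(y)$ denotes the one-sided normal derivative.

We shall use two standard facts, which follow from John's lemma and comparison with quadratic polynomials. If $G\subset\bar\Omega$ is a bounded convex set with nonempty interior and $\ell$ is affine, then
\begin{align}
&|G|\lesssim \big(\osc_G(u-\ell)\big)^{n/2},\label{vol1}\\
&\big(\sup_G(\ell-u)\big)^{n/2}\lesssim|G|\quad\text{if } u=\ell\text{ on }\partial G.\label{vol2}
\end{align}

We begin with the gradient estimate.

\begin{lemm}\label{lip}
The function $u_\nu$ is upper semi-continuous on $\partial D$, $\lambda\leq u_\nu\leq C$, and $|Du|\leq C$ in $\{0<d\leq1\}$. The affine function
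\begin{align*}
\ell_y(x)=\varphi(y)+\big(\nabla\varphi(y)+u_\nu(y)\nu(y)\big)\cdot(x-y)
\end{align*}
satisfies $u\geq\ell_y$ in $\Pi_y$, and it has the same derivative as $u$ at $y$ along every ray in $\Pi_y$.
\end{lemm}

\begin{proof}
The quotient $(u(y+t\nu(y))-\varphi(y))/t$ is continuous in $y$, nondecreasing in $t$, and at most $C$ for $t\leq1$. So $u_\nu\in[-\infty,C]$ is upper semi-continuous.

If $e$ is a unit tangent vector at $y$, then $d(y+se)=O(s^2)$. Hence $u(y+se)\leq\varphi(y)+s\nabla\varphi(y)\cdot e+Cs^2$ for small $s$ of both signs. By convexity, the derivative of $u$ at $y$ along this line is $\nabla\varphi(y)\cdot e$, and
\begin{align}\label{tangent}
u(x)\geq\varphi(y)+\nabla\varphi(y)\cdot(x-y)\quad\text{for }x\in\partial\Pi_y.
\end{align}

Parametrize the normal section of $\partial D$ in the direction $e$ as $y+se-g(s)\nu(y)$, and let $f(s)$ be the value of $\varphi$ at this point. The tangent line of this curve at the parameter $s$ passes through $y+t\nu(y)$, where $t=sg'(s)-g(s)=\frac12g''(0)s^2+o(s^2)$. Applying (\ref{tangent}) at the point of tangency gives
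\begin{align*}
u(y+t\nu(y))\geq f(s)-sf'(s)=\varphi(y)-\tfrac12f''(0)s^2+o(s^2).
\end{align*}
Thus $u_\nu(y)\geq-\nabla^2\varphi(e,e)/\II(e,e)$ for every $e$, that is, $u_\nu(y)\geq\lambda(y)$.

Let $x=y+t\nu(y)$ with $0<t\leq1$. For unit vectors $e$ with $e\cdot\nu(y)\geq0$ we have $Du(x)\cdot e\leq u(x+e)-u(x)\leq C$. Also $Du(x)\cdot\nu(y)\geq\lambda(y)$. This bounds $Du(x)$.

Finally, the directional derivative of $u$ at $y$ is sublinear on a half space and linear on its boundary. It is therefore linear on the half space, which gives the assertions on $\ell_y$.
\end{proof}

In particular $M\geq0$. We introduce
\begin{align*}
m=u_\nu-\lambda\geq0,\qquad N=\nabla^2\varphi+\lambda\,\II,\qquad p=\nabla\varphi+\lambda\nu\qquad\text{on }\partial D.
\end{align*}
Then $M=N+m\,\II$, and $N$ is nonnegative and singular. So $M(y)>0$ if and only if $m(y)>0$.

Given a base point $y\in\partial D$, choose orthonormal coordinates $x=(x',x_n)$ with $y=0$ and $\nu(y)=e_n$. For $|x'|\leq r_0$, where $r_0<1$ is small and universal, the boundary near $0$ consists of the points
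\begin{align*}
Y(x')=(x',-\rho(x')),\qquad \rho(0)=0,\quad D\rho(0)=0,\quad D^2\rho\approx I.
\end{align*}
We write $\kappa=D^2\rho(0)$. From now on $m$ and $N$ without an argument refer to the base point. The equation of the tangent plane at $Y(z')$ shows that
\begin{align}\label{visible}
x\in\Pi_{Y(z')}\quad\text{whenever}\quad x_n+D\rho(z')\cdot x'\geq C_0|z'|^2,
\end{align}
with $C_0$ universal. Put
\begin{align*}
U(x)=u(x)-\varphi(0)-p(0)\cdot x,\qquad\phi(x')=U(Y(x')).
\end{align*}
Then $\phi(0)=0$, $D\phi(0)=0$ and $D^2\phi(0)=N$. Let $\omega$ be a concave increasing modulus of continuity for $D^2\phi$ and $D^2\rho$, valid for all base points. It depends only on $D$ and $\varphi$.

By Lemma \ref{lip}, the derivative of $U$ at $z=Y(z')$ in the direction $e_n$ is
\begin{align}\label{defa}
a(z')=\big(p(z)-p(0)+m(z)\nu(z)\big)\cdot e_n .
\end{align}
The matrix $D^2\phi(z')+a(z')D^2\rho(z')$ is the Hessian of $(u-\ell_z)\circ Y$ at its critical point $z'$, so it represents $M(z)$. Hence
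\begin{align}\label{Mchart}
D^2\phi+aD^2\rho\geq0 .
\end{align}
Lemma \ref{lip} also gives
\begin{align}\label{above}
U(x)\geq mx_n\quad\text{for }x_n\geq0,\qquad 0\leq U(x',0)\leq C|x'|^2\quad\text{for }|x'|\leq r_0.
\end{align}

The next lemma controls $U$ between $\partial D$ and the tangent plane.

\begin{lemm}\label{below}
Let $|x'|\leq r_0$ and $x_n>-\rho(x')$. Then
\begin{enumerate}
\item[(a)] $U_n(x)\geq a(x')\geq-C\omega(|x'|)$;
\item[(b)] $U(x)\geq-C\omega(|x_n|^{1/2})|x_n|$ if $x_n<0$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a), use convexity on vertical rays, and test (\ref{Mchart}) on a null vector of $N$.

For (b), write $x'=we$ with $|e|=1$, and let $f(s)=\phi(se)$, $g(s)=\rho(se)$. By continuity there is $s\in(0,w]$ such that $x$ lies on the tangent line of the curve $s\mapsto Y(se)$, that is,
\begin{align*}
|x_n|=g(s)+g'(s)(w-s)\gtrsim sw\geq s^2 .
\end{align*}
Since $N\geq0$, we have $f''\geq-\omega(s)$ on $[0,s]$. Now (\ref{tangent}) at $Y(se)$ yields
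\begin{align*}
U(x)\geq f(s)+f'(s)(w-s)\geq-\omega(s)sw,
\end{align*}
and (b) follows.
\end{proof}

For $0<h\leq1$ consider the tangential section and its radius,
\begin{align*}
K_h=\{x':|x'|\leq r_0,\ U(x',0)\leq h\},\qquad w_h=\max_{x'\in K_h}|x'|.
\end{align*}
The set $K_h$ is convex. By (\ref{above}) it contains the ball of radius $h^{1/2}/C$ centered at $0$, so
\begin{align}\label{Klower}
|K_h|\gtrsim w_h\,h^{\frac{n-2}2}.
\end{align}
The following upper bound is the basic estimate of the paper.

\begin{lemm}\label{thick}
If $0<r\leq w_h$ and $\omega(r)r^2\leq h$, then $r^2|K_h|\lesssim h^{n/2}$. Consequently,
\begin{align}\label{littleo}
|K_h|=o(h^{\frac n2-1})\quad\text{and}\quad w_h\to0\quad\text{as }h\to0 .
\end{align}
\end{lemm}

\begin{proof}
Write $w=w_h$ and choose a unit vector $e$ with $we\in K_h$. For a small universal $\theta>0$ let
\begin{align*}
P=Y(\theta re),\qquad K'=(1-\theta)we+\theta K_h\subset K_h .
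\end{align*}
Since $\theta re\in K_h$, Lemma \ref{below}(a) gives $U(P)\leq h+C\omega(r)r^2\lesssim h$. For $x'\in K'$ we have $|x'-we|\leq2\theta w$, and therefore
\begin{align*}
D\rho(\theta re)\cdot x'\geq C^{-1}\theta rw-C\theta^2rw\geq C_0\theta^2r^2 .
\end{align*}
By (\ref{visible}), the cone $G$ with base $K'\times\{0\}$ and vertex $P$ lies in $\Pi_P$. On $G$ we have $U\leq Ch$ by convexity and $U\geq-Ch$ by Lemma \ref{below}(b). Since $|G|\gtrsim r^2|K_h|$, the first assertion follows from (\ref{vol1}).

Fix $R>1$ and let $r=(Rh)^{1/2}$. For small $h$ we have $\omega(r)r^2\leq h$. If $w_h\leq r$, then $|K_h|\lesssim(Rh)^{(n-1)/2}$. Otherwise $|K_h|\lesssim R^{-1}h^{n/2-1}$. As $R$ is arbitrary, this and (\ref{Klower}) prove (\ref{littleo}).
\end{proof}

We can now prove that the gradient is continuous up to the boundary. It is useful to note first that, for $x\in\Pi_y$ with $|x|\leq r_0/2$, convexity and (\ref{above}) give
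\begin{align}\label{split}
\begin{split}
0\leq(u-\ell_y)(x)&\leq\tfrac12(u-\ell_y)(2x',0)+\tfrac12(u-\ell_y)(0,2x_n)\\
&\leq C|x'|^2+x_nE(y,2x_n).
\end{split}
\end{align}

\begin{prop}\label{C1}
The function $u_\nu$ is continuous on $\partial D$, and $u\in C^1(\bar\Omega)$.
\end{prop}

\begin{proof}
By Lemma \ref{lip} and (\ref{defa}), the continuity of $u_\nu$ at the base point follows once we show that $\liminf_{z'\to0}a(z')\geq m$. If $m=0$, this is Lemma \ref{below}(a).

Suppose $m>0$ and fix $s\in(0,m)$. In this proof constants may depend on $s$ and $m$. Let $W=U-sx_n$, and let $\psi=\phi+s\rho$ be its boundary value. By (\ref{above}) and Lemma \ref{below}(b), there are $\epsilon,L>0$ such that, near $0$,
\begin{align*}
W\geq\epsilon|x_n|,\qquad|W_n|\leq L,\qquad D^2\psi\geq2\epsilon I .
\end{align*}

Let $R=1+L/\epsilon$ and $K=K_{Rh}$, with $h$ small. By John's lemma there is a positive definite quadratic form $q$ on $\R^{n-1}$ such that
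\begin{align*}
K\subset\{q<h\},\qquad|\{q<h\}|\leq C|K|,\qquad\operatorname{diam}\{q<h\}\leq Cw_{Rh}.
\end{align*}
Since $K$ contains a ball of radius $h^{1/2}/C$ centered at $0$, we have $q\leq C|x'|^2$. Fix $\theta\in(0,\frac14)$ with $\theta q\leq\frac\epsilon2|x'|^2$, independently of $h$, and put $\Lambda=(\theta^{n-1}\det D^2q)^{-1}$. By (\ref{littleo}),
\begin{align*}
h\Lambda\leq C|K|^2h^{2-n}\to0\quad\text{as }h\to0 .
\end{align*}

Consider the set $O=\{x\in\Omega:q(x')<h,\ |x_n|<h/\epsilon\}$, which shrinks to $0$ as $h\to0$. We have $W\geq h$ on $\partial O\cap\Omega$. This is clear where $|x_n|=h/\epsilon$. Where $q(x')=h$, we have $x'\notin K$, so $W(x)\geq W(x',0)-Lh/\epsilon\geq h$.

For $|z'|^2\leq h$ define
\begin{align*}
l(x)&=x_n+\rho(z')+D\rho(z')\cdot(x'-z'),\\
B(x)&=\psi(z')+D\psi(z')\cdot(x'-z')+\theta q(x'-z')+\Lambda\, l(x)^2 .
\end{align*}
Then $B$ is convex and $\det D^2B=2$. On $\partial O\cap\partial D$ we have $|x'|^2\leq Ch$ and $|l|\leq C|x'-z'|^2$. So for small $h$,
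\begin{align*}
\theta q(x'-z')+\Lambda l^2\leq\big(\tfrac\epsilon2+Ch\Lambda\big)|x'-z'|^2\leq\epsilon|x'-z'|^2,
\end{align*}
which gives $B\leq W$ there. If $z'=0$ and $h$ is small, then $B\leq\theta h+\Lambda h^2/\epsilon^2\leq h/2$ on $\bar O$.

Fix such an $h$. For all sufficiently small $z'$ we then have $B\leq W$ on $\partial O$, and hence in $O$. At $Y(z')$ we have $B=W$ and $B_n=0$, so $a(z')\geq s$. Since $s<m$ was arbitrary, $u_\nu$ is continuous.

By Dini's theorem, $E(y,t)\to0$ uniformly in $y$ as $t\to0$. Applying (\ref{split}) in the ball $B_t(y+t\nu(y))\subset\Pi_y$ and using convexity, we get
\begin{align*}
|Du(y+t\nu(y))-D\ell_y|\lesssim t+E(y,4t)\to0
\end{align*}
uniformly in $y$. As $D\ell_y$ is continuous in $y$, we conclude that $u\in C^1(\bar\Omega)$.
\end{proof}

Next we characterize the critical constant.

\begin{prop}\label{threshold}
We have $u_\nu>\lambda$ everywhere on $\partial D$ if and only if $c>C_*$.
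\end{prop}

\begin{proof}
Let $c>C_*$. The function $d$ is smooth and locally convex in $\Omega$, so $u_{C_*}+\delta d$ is a subsolution for every $\delta>0$. Choose a large ball $B_R$ such that $u-u_{C_*}\geq(c-C_*)/2$ on $\partial B_R$. For small $\delta$, comparison gives $u\geq u_{C_*}+\delta d$ in $B_R\setminus D$. Hence $u_\nu\geq\partial_\nu u_{C_*}+\delta\geq\lambda+\delta$.

Conversely, suppose that $u_\nu>\lambda$ on $\partial D$. Both functions are continuous, so there are $\epsilon>0$ and $\mu\in C^\infty(\partial D)$ with $\lambda+\epsilon\leq\mu\leq u_\nu-\epsilon$. Let
\begin{align*}
\underline v=\varphi\circ\pi+(\mu\circ\pi)\,d+\Lambda d^2\in C^2(\bar\Omega).
\end{align*}
On $\partial D$, the tangential block of $D^2\underline v$ is $\nabla^2\varphi+\mu\,\II\geq\epsilon\,\II$. The mixed entries do not depend on $\Lambda$, and the normal entry is $2\Lambda$. So we can fix $\Lambda$ large, and then $d_0\leq\epsilon/(2\Lambda)$, such that $D^2\underline v>0$ and $\det D^2\underline v>1$ in $\{d\leq d_0\}$.

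On $\{d=d_0\}$ we have $u\geq\varphi\circ\pi+d_0\,u_\nu\circ\pi\geq\underline v+\epsilon d_0/2$. Let $\delta=\epsilon d_0/4$ and
\begin{align*}
v_0=\max\{\underline v,u-\delta\}\quad\text{in }\{d\leq d_0\},\qquad v_0=u-\delta\quad\text{in }\{d>d_0\}.
\end{align*}
Then $v_0$ belongs to the family $\mathcal S$ of locally convex viscosity subsolutions $v\in C^0(\bar\Omega)$ with $v=\varphi$ on $\partial D$ and $v-Q_{c-\delta}\to0$ at infinity.

Every $v\in\mathcal S$ satisfies $v\leq u$ by comparison. By the arithmetic-geometric mean inequality it also satisfies $\operatorname{tr}(A^{-1}D^2v)\geq n$ in the viscosity sense. So for a fixed $x_0\in D$ and some $C$ independent of $v$,
\begin{align*}
v(x)\leq Q_{c-\delta}(x)+C\big((x-x_0)^TA(x-x_0)\big)^{\frac{2-n}2}.
\end{align*}
By Perron's method, as in \cite{CL,LL}, the function $\sup_{v\in\mathcal S}v$ is a viscosity solution in $\Omega$. It lies above $v_0$ and satisfies both upper bounds. Hence it solves (\ref{problem}) with $c-\delta$ in place of $c$, and $c-\delta\geq C_*$.
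\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The statements on $C^1$ regularity and on the sign of $M_c$ are contained in Lemma \ref{lip} and Propositions \ref{C1} and \ref{threshold}.

Suppose that $D^2u$ is bounded near $y\in\partial D$. By the equation it is also bounded below by a positive multiple of $I$. Thus $(u-\ell_y)(x',0)\geq\epsilon|x'|^2$ near $0$ for some $\epsilon>0$. On the other hand, since $u\in C^1(\bar\Omega)$,
\begin{align*}
(u-\ell_y)(x',0)=(u-\ell_y)(Y(x'))+o(\rho(x'))=\tfrac12x'^TM(y)x'+o(|x'|^2).
\end{align*}
So $M(y)>0$. This completes the proof of (ii).

Now let $c>C_*$ and $\varphi\in C^{2,\beta}(\partial D)$, and allow the constants to depend on $c$ and $\beta$. As $M$ is continuous and positive, Lemma \ref{local} applies uniformly at all $y\in\partial D$. It provides convex quadratic polynomials $\mathcal P_y$ with $\det D^2\mathcal P_y=1$, $|D^2\mathcal P_y|\leq C$ and
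\begin{align*}
|u-\mathcal P_y|\leq C|x-y|^{2+\beta}\quad\text{in }\Pi_y\cap B_{1/C}(y).
\end{align*}
By Lemma \ref{global} with $\alpha=1$, $D^2u$ is bounded in $\Omega$. So the equation is uniformly elliptic.

Let $x=y+t\nu(y)$ with $t$ small. The interior Evans-Krylov and Schauder estimates give $|D^iu|\leq C_it^{2-i}$ in $B_{t/2}(x)$ for $i\geq2$. In this ball $u-\mathcal P_y$ solves a homogeneous linear equation whose coefficient matrix
\begin{align*}
\int_0^1\operatorname{cof}\big((1-s)D^2\mathcal P_y+sD^2u\big)\,ds
\end{align*}
is uniformly elliptic and smooth at the scale $t$. The Schauder estimates therefore give $|D^3u(x)|\leq Cd(x)^{\beta-1}$, which implies $u\in C^{2,\beta}_{loc}(\bar\Omega)$. Higher regularity follows from tangential difference quotients and the linear boundary Schauder theory, see \cite[Chapters 6 and 17]{GT}.
\end{proof}

\section{Boundary data of class $C^{2,1}$}

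In this section we prove Theorem \ref{thm2}. We keep the notation of Section 2 and assume $\varphi\in C^{2,1}(\partial D)$. Then we can take $\omega(r)=Cr$, and $\lambda$, $p$ and $N$ are Lipschitz on $\partial D$. At the base point $y$ define
\begin{align*}
T(\eta)=T_y(\eta)=\eta\det(N+\eta I),\qquad\eta\geq0.
\end{align*}
Since $N$ is nonnegative and singular,
\begin{align}\label{T}
\eta^n\leq T(\eta)\lesssim\eta^2\quad\text{for }\eta\lesssim1,\qquad L^2T(\eta)\leq T(L\eta)\leq L^nT(\eta)\quad\text{for }L\geq1.
\end{align}

We first bound the height of sections from above.

\begin{lemm}\label{height}
Let $0\leq s\leq m$ and $\eta>0$. If $|z|<r_0$, $z_n>0$ and $U(z)\leq(s+\eta)z_n$, then
\begin{align*}
z_n\lesssim\eta\det\big(N+(s+\eta)I\big).
\end{align*}
\end{lemm}

\begin{proof}
We may assume $\eta\leq1$. Let $h=\eta z_n$ and $W=U-sx_n$. Then $W\geq0$ in $\{x_n\geq0\}$ and $W(z)\leq h$. Choose a basis $f_1,\dots,f_{n-1}$ of $\R^{n-1}$ with
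\begin{align*}
f_i^T\kappa f_j=\delta_{ij},\qquad f_i^TNf_j=\mu_j\delta_{ij},\qquad 0=\mu_1\leq\dots\leq\mu_{n-1}\lesssim1,
\end{align*}
and write $z'=\sum\zeta_jf_j$. For a small universal $\theta$, define $r_j$ and $P_j$ by
\begin{align*}
r_j^2=\frac{\theta h}{\mu_j+s+\eta+h^{1/3}},\qquad r_j\zeta_j\geq0,\qquad P_j=Y(r_jf_j).
\end{align*}
Then $r_j^2\leq\theta z_n$ and $W(P_j)\leq\frac12(\mu_j+s)r_j^2+C|r_j|^3\lesssim h$. Moreover,
\begin{align*}
z_n+D\rho(r_jf_j)\cdot z'\geq z_n+r_j\zeta_j-Cr_j^2\geq(\theta^{-1}-C)r_j^2 ,
\end{align*}
so $z\in\Pi_{P_j}$ by (\ref{visible}). Hence $W\lesssim h$ at the midpoints $(z+P_j)/2$, which lie in $\{x_n\geq0\}$.

It follows that $0\leq W\lesssim h$ on the simplex whose vertices are $0$, $z$ and these midpoints. Its volume is comparable to
\begin{align*}
|\det(P_1,\dots,P_{n-1},z)|\approx\Big(z_n+\sum_j\frac{\zeta_j}{r_j}\rho(r_jf_j)\Big)\prod_j|r_j|\geq z_n\prod_j|r_j| .
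\end{align*}
By (\ref{vol1}),
\begin{align}\label{hh}
z_n^2\lesssim h\prod_j(\mu_j+s+\eta+h^{1/3}).
\end{align}

If $h^{1/3}\geq s+\eta$, then (\ref{hh}) and $\mu_1=0$ give $z_n\lesssim h^{2/3}$, that is, $h^{1/3}\lesssim\eta$. So $h^{1/3}\lesssim s+\eta$ in all cases. Thus (\ref{hh}) gives $z_n\lesssim\eta\prod_j(\mu_j+s+\eta)$, which is the assertion because $\kappa\approx I$.
\end{proof}

Lemma \ref{thick} now takes the following form.

\begin{lemm}\label{width}
For $0<h\leq1$ we have
\begin{align*}
w_h\lesssim h^{1/3},\qquad w_h^2|K_h|\lesssim h^{n/2},\qquad x'^TNx'\lesssim h\quad\text{for }x'\in K_h .
\end{align*}
\end{lemm}

\begin{proof}
Apply Lemma \ref{thick} with $r=\min\{w_h,(h/C)^{1/3}\}$. If $r<w_h$, then (\ref{Klower}) gives $h^{2/3}w_h\lesssim h$. So in either case $w_h\approx r\lesssim h^{1/3}$, and the first two bounds follow. For $x'\in K_h$, Lemma \ref{below}(a) gives
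\begin{align*}
\tfrac12x'^TNx'\leq\phi(x')+C|x'|^3\leq U(x',0)+C|x'|^3\lesssim h .
\end{align*}
\end{proof}

The next proposition is the main step. It covers the scales at which the tangential Hessian looks degenerate. When $m=0$ these are all the scales.

\begin{prop}\label{large}
If $\eta>0$, $\eta\geq m$ and $0\leq t\leq\min\{T(\eta),1\}$, then $U(te_n)\lesssim\eta t$.
\end{prop}

\begin{proof}
It is enough to prove the estimate for $t\leq T(\eta)/C$. The general case follows by replacing $\eta$ with a large universal multiple of it and using (\ref{T}). By the gradient bound we may also assume $\eta\leq\eta_0$, where $\eta_0$ is small and universal.

For $2\eta\leq s\leq9\eta$ let
\begin{align*}
G_s=\{x:x_n>0,\ U(x)<sx_n\}.
\end{align*}
This set is convex. Since $s>m$, it is nonempty and $0\in\bar G_s$. By (\ref{above}), $U=sx_n$ on $\partial G_s$.

\medskip

\emph{Step 1. The size of $G_s$.} Let $H=H(s)$ be the supremum of $x_n$ on $G_s\cap B_{r_0}$, and let $h=sH$. By Lemma \ref{height},
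\begin{align}\label{Hup}
H\lesssim T(s)\lesssim s^2,\qquad\text{and hence}\qquad H\lesssim h^{2/3}.
\end{align}
For $z\in G_s\cap B_{r_0}$, Lemma \ref{below}(a) gives $U(z',0)\leq h+C|z'|h^{2/3}$. Then Lemma \ref{width} gives $|z'|^3\lesssim h+|z'|h^{2/3}$. So $|z'|\lesssim h^{1/3}\lesssim s$ and $U(z',0)\leq C_1h$.

If $\eta_0$ is small, it follows that $G_s\cap B_{r_0}\subset B_{r_0/2}$, and so $G_s\subset B_{r_0/2}$ by convexity. Therefore
\begin{align*}
G_s\subset K\times(0,H],\qquad K:=K_{C_1h}.
\end{align*}
We write $w=w_{C_1h}$.

\medskip

\emph{Step 2. The depth of $G_s$.} Define
\begin{align*}
\delta(s)=\sup_{G_s}(sx_n-U)\in(0,h],\qquad\Lambda=\Lambda(s)=\frac{h}{\delta(s)}\geq1 .
\end{align*}
By (\ref{vol2}),
\begin{align}\label{depth}
(h/\Lambda)^{n/2}\lesssim H|K| .
\end{align}
Combining this with $w^2|K|\lesssim h^{n/2}$ from Lemma \ref{width}, we get
\begin{align}\label{wH}
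w^2\lesssim\Lambda^{n/2}H,\qquad\text{that is,}\qquad hw^{-2}\gtrsim s\Lambda^{-n/2}.
\end{align}
By Lemma \ref{width}, $K$ lies in an ellipsoid $\{x'^T(N+hw^{-2}I)x'\leq Ch\}$. Thus (\ref{wH}) yields
\begin{align*}
|K|^2\lesssim\frac{h^{n-1}\Lambda^{n(n-1)/2}}{\det(N+sI)} .
\end{align*}
Inserting this into (\ref{depth}) gives $T(s)\lesssim\Lambda^{n(n+1)/2}H$. Since $sH=\Lambda\delta(s)$, we obtain
\begin{align}\label{ode}
\frac1{\Lambda(s)}\lesssim X(s)^{1/\gamma},\qquad X(s):=\frac{\delta(s)}{\eta T(\eta)},\qquad\gamma:=1+\frac{n(n+1)}2 .
\end{align}

\medskip

\emph{Step 3. We claim that $X(3\eta)\gtrsim1$.} The function $X$ is positive and nondecreasing. Evaluating at a highest point of $\bar G_s$ gives $\delta(s')\geq(s'-s)H(s)$ for $s'>s$. Hence
\begin{align}\label{double}
X\Big(s+\frac{2s}{\Lambda(s)}\Big)\geq2X(s)\qquad\text{for }2\eta\leq s\leq3\eta .
\end{align}

Suppose that $X(3\eta)\leq\epsilon$. Let $s_0=2\eta$, and define $s_{j+1}=s_j+2s_j/\Lambda(s_j)$ as long as $s_j\leq3\eta$. If $s_0,\dots,s_J\leq3\eta$, then (\ref{double}) gives $X(s_j)\leq2^{j-J}\epsilon$ for $j\leq J$. By (\ref{ode}),
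\begin{align*}
s_{J+1}-s_0\lesssim\eta\sum_{j=0}^JX(s_j)^{1/\gamma}\lesssim\eta\,\epsilon^{1/\gamma}.
\end{align*}
If $\epsilon$ is small and universal, this implies $s_{J+1}\leq3\eta$. So the sequence stays in $[2\eta,3\eta]$ forever, and $X(s_0)\leq2^{-J}\epsilon$ for every $J$. This contradicts $X(s_0)>0$ and proves the claim.

\medskip

\emph{Step 4. Passing to the normal line.} Take $s=3\eta$. By Step 3 and (\ref{Hup}),
\begin{align*}
\eta T(\eta)\lesssim\delta(s)\leq h=3\eta H\lesssim\eta T(\eta).
\end{align*}
So $\Lambda\approx1$ and $H\approx T(\eta)$, and (\ref{wH}) gives $w^2\lesssim H$.

Let $z\in\bar G_s$ with $z_n=H$. Then $U(z)\leq h$ and $z'\in K$. Put $P=Y(-\theta z')$ with $\theta$ small and universal. By Lemma \ref{width},
\begin{align*}
U(P)\leq\tfrac12z'^TNz'+C|z'|^3\lesssim h.
\end{align*}
Since $|z'|^2\lesssim H$, (\ref{visible}) shows that $z\in\Pi_P$. The segment from $P$ to $z$ contains the point
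\begin{align*}
\frac{P+\theta z}{1+\theta}=\tau e_n,\qquad\tau=\frac{\theta H-\rho(-\theta z')}{1+\theta}\approx H .
\end{align*}
Hence $U(\tau e_n)\lesssim h\approx\eta\tau$. By convexity, $U(te_n)\lesssim\eta t$ for $0\leq t\leq\tau$, and $\tau\approx T(\eta)$.
\end{proof}

Below the scale $T(m)$, an affine change of variables makes the problem uniformly nondegenerate.

\begin{prop}\label{small}
If $m>0$ and $0<t\leq\min\{T(m),1\}$, then $E(y,t)\lesssim mt/T(m)$.
\end{prop}

\begin{proof}
Let $t_0=\sigma T(m)$, where $\sigma\in(0,1)$ is universal and so small that $t_0\leq r_0^2$. Put
\begin{align*}
h_0=mt_0,\qquad\mathcal E=\{x':x'^T(N+mI)x'\leq h_0\}.
\end{align*}
By (\ref{T}), $t_0^{1/2}\lesssim m$. So for $0<\theta\leq1$ and $z'\in\theta\mathcal E$,
\begin{align}\label{onE}
|z'|\leq\theta t_0^{1/2}\lesssim\theta m,\qquad\rho(z')\lesssim\theta^2t_0,\qquad|\phi(z')|\lesssim\theta^2h_0 .
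\end{align}

\medskip

\emph{Step 1. There are universal $\epsilon,\theta>0$ such that $m(Y(z'))\geq\epsilon m$ for all $z'\in\theta\mathcal E$.} We choose $\epsilon$ first and $\theta$ afterwards. In this step $C$ is independent of both.

Suppose that $m(z)<\epsilon m$ at $z=Y(z')$. The eigenvalues of $N(z)$ differ from those of $N$ by at most $C\theta m\leq\epsilon m/2$. Hence
\begin{align*}
T_z(\epsilon m)\geq2^{-n}T(\epsilon m)\geq(\epsilon/2)^nt_0=:\tau .
\end{align*}
Let $x=z+\tau\nu(z)$. Proposition \ref{large} at the base point $z$, with $\eta=\epsilon m$, gives $u(x)\leq\varphi(z)+\tau\lambda(z)+C\epsilon m\tau$. By (\ref{onE}),
\begin{align*}
U(x)\leq\phi(z')+\tau\big(p(z)-p(0)\big)\cdot\nu(z)+C\epsilon m\tau\leq Cm\big(\theta^2t_0+\theta\tau+\epsilon\tau\big).
\end{align*}
On the other hand, $x_n\geq\tau/2-C\theta^2t_0\geq\tau/4$, so $U(x)\geq m\tau/4$ by (\ref{above}). These bounds are incompatible if $\epsilon$ is small and $\theta$ is small in terms of $\epsilon$. This proves the claim.

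After decreasing $\theta$, it follows from (\ref{defa}) and (\ref{onE}) that $a\geq\epsilon m/4$ in $\theta\mathcal E$, and that
\begin{align}\label{nondeg}
D^2\phi+aD^2\rho\geq N+(C^{-1}\epsilon-C\theta)mI\gtrsim N+mI\quad\text{in }\theta\mathcal E.
\end{align}

\medskip

\emph{Step 2. We have $0\leq U_n\lesssim m$ for $x'\in\theta\mathcal E$ and $-\rho(x')\leq x_n\leq t_0/8$.} The lower bound holds because $U_n\geq a$.

For the upper bound, note that $U(t_0e_n)\lesssim h_0$ by Proposition \ref{large}. Let $P=Y(2x')$. If $\theta$ is small, then (\ref{visible}) and (\ref{onE}) show that $t_0e_n\in\Pi_P$ and $U(P)\lesssim h_0$. The midpoint of $P$ and $t_0e_n$ has the form $(x',t')$ with $t'\geq t_0/4$, and $U(x',t')\lesssim h_0$. Since $U(x',t_0/8)\geq0$, convexity in $x_n$ gives $U_n\lesssim h_0/t_0=m$ for $x_n\leq t_0/8$.

\medskip

\emph{Step 3. Rescaling.} Let $S=(N+mI)^{-1/2}$ and
\begin{align*}
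W(\xi)=h_0^{-1}U(x),\qquad x'=h_0^{1/2}S\xi',\qquad x_n=t_0\xi_n .
\end{align*}
Then $\det D^2W=t_0/T(m)=\sigma$ and $W_n=U_n/m$. The boundary becomes $\xi_n=-\tilde\rho(\xi')$, and the boundary value becomes $\psi(\xi')$, where $\tilde\rho=\rho/t_0$ and $\psi=\phi/h_0$. We have
\begin{align*}
D^2\tilde\rho=mS(D^2\rho)S,\qquad D^2\psi=S(D^2\phi)S .
\end{align*}
Since $SNS\leq I$, $|S|^2\leq1/m$ and $h_0^{1/2}|S|\leq t_0^{1/2}\lesssim m$, the functions $\tilde\rho$ and $\psi$ are universally bounded in $C^{2,1}$ on $\{|\xi'|\leq\theta\}$.

By Step 2 and (\ref{nondeg}), the hypotheses of Lemma \ref{local} hold with $\beta=\frac12$ and universal constants. As $W(0)=0$ and $W_n(0)=1$, we get $W(\xi_ne_n)\leq\xi_n+C\xi_n^2$ for $0\leq\xi_n\leq1/C$. This means that $E(y,t)\lesssim mt/t_0$ for $t\leq t_0/C$. For the remaining values of $t$ we have $t\approx T(m)$, and $E(y,t)\lesssim m$ by Proposition \ref{large}.
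\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $E=E(y,t)$, so that $U(te_n)=(m+E)t$. We have $E>0$ because $D^2u>0$ in $\Omega$. Since $M=N+m\kappa$,
\begin{align*}
F:=E\det(M+EI)\approx E\det\big(N+(m+E)I\big).
\end{align*}
For $t<r_0$, Lemma \ref{height} with $s=m$, $\eta=E$ and $z=te_n$ gives $t\lesssim F$. This extends to $t\leq1$, because $F$ is nondecreasing in $t$.

If $t\leq T(m)$, then Proposition \ref{small} gives $E\lesssim mt/T(m)\leq m$. Hence $F\lesssim E\,T(m)/m\lesssim t$. If $t>T(m)$, choose $\eta>m$ with $T(\eta)=t$. Proposition \ref{large} gives $m+E\lesssim\eta$, and so $F\lesssim T(m+E)\lesssim t$ by (\ref{T}).
\end{proof}

\section{Further discussions}

We now read off the consequences of (\ref{profile}).

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Since $M_c\geq0$, (\ref{profile}) gives $E_c(y,t)^n\lesssim t$. By (\ref{split}), $u_c-\ell_y\lesssim|x-y|^{1+1/n}$ in $\Pi_y$ near $y$. Lemma \ref{global} with $\alpha=1/n$ completes the proof.

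(ii) For bounded $E$, the quantity $E\det(M_{C_*}(y)+EI)$ is comparable to $E^{k+1}$, with constants depending on $y$. So $E_{C_*}(y,t)$ is comparable to $t^{1/(k+1)}$.

(iii) By Theorem \ref{thm1} there is a boundary point with $k\geq1$. If $\varphi$ is constant, then $M_{C_*}$ is a scalar multiple of $\II$, so $k=n-1$ at that point. Both statements now follow from (ii).

(iv) By (\ref{profile}), $E_c(y,t)\lesssim t/\det M_c(y)$. Then (\ref{split}) and Lemma \ref{global} with $\alpha=1$ give the upper bound. By Theorem \ref{thm1}, $u_c\in C^2(\bar\Omega)$. Letting $t\to0$ in (\ref{profile}) gives $\partial_{\nu\nu}u_c(y)\approx1/\det M_c(y)$, and the lower bound follows.
\end{proof}

\begin{rema}
Theorem \ref{thm1} identifies $C_*$ as the unique $c$ for which $u_c$ exists and $\min_{\partial D}(\partial_\nu u_c-\lambda)=0$. This is a characterization and not a closed formula. Also, if $\varphi$ is $C^2$ but not $C^{2,1}$, we have shown only that the critical solution is $C^1$ up to the boundary. We do not determine its best H\"older exponent for such data.
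\end{rema}

\section{Appendix}

Here we prove the two regularity lemmas used above. The first one relies on the following special case of Savin's localization theorem and pointwise $C^{2,\beta}$ estimate. We write $B_r^+=B_r\cap\{x_n>0\}$.

\begin{theob}[{\cite[Theorems 3.1 and 7.1]{S2}}]
Let $r,\sigma\in[L^{-1},L]$. Let $v$ be continuous and convex on $\overline{B_r^+}$, with $\det D^2v=\sigma$ in $B_r^+$. Assume that $v\geq0$, $v(0)=0$, $v(te_n)=o(t)$ as $t\to0^+$, and
\begin{align*}
L^{-1}|x|^2\leq v\leq L|x|^2\quad\text{on }\partial B_r^+\cap\{x_n\leq L^{-1}\}.
\end{align*}
Then $v(x)\leq C|x|^2\log^2|x|$ in $B^+_{1/C}$, where $C=C(n,L)$.

Suppose in addition that $|v(x',0)-q(x')|\leq L|x'|^{2+\beta}$ for some quadratic form $q$ and some $0<\beta<1$. Then there is a convex quadratic polynomial $\mathcal P$ with $\det D^2\mathcal P=\sigma$, $|D^2\mathcal P|\leq C$ and $|v-\mathcal P|\leq C|x|^{2+\beta}$ in $B^+_{1/C}$, where $C=C(n,L,\beta)$.
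\end{theob}

That theorem concerns convex domains. We transfer it to a concave boundary by applying it on the tangent half spaces.

\begin{lemm}\label{local}
Let $0<\beta<1$ and $R,\sigma\in[L^{-1},L]$. Let $\rho$ and $\psi$ have $C^{2,\beta}$ norm at most $L$ on $\{|x'|\leq R\}$, with $\rho$ convex, $\rho(0)=0$ and $D\rho(0)=0$. Let
\begin{align*}
\mathcal R=\{|x'|<R,\ -\rho(x')<x_n<R\},
\end{align*}
and let $W\in C^1(\bar{\mathcal R})\cap C^2(\mathcal R)$ be locally convex, with $\det D^2W=\sigma$, $|W_n|\leq L$ and $W(x',-\rho(x'))=\psi(x')$. Put $a(x')=W_n(x',-\rho(x'))$ and assume that
\begin{align*}
D^2\psi+aD^2\rho\geq L^{-1}I .
\end{align*}
Then there is a convex quadratic polynomial $\mathcal P$ with $\det D^2\mathcal P=\sigma$, $|D^2\mathcal P|\leq C$ and $|W-\mathcal P|\leq C|x|^{2+\beta}$ in $B^+_{1/C}$, where $C=C(n,L,\beta)$.
\end{lemm}

\begin{proof}
In this proof all constants depend only on $n,L,\beta$. Subtracting an affine function from $W$ does not change $D^2\psi+aD^2\rho$. So we may assume $W(0)=0$ and $DW(0)=0$. Then $\psi(0)=0$, $D\psi(0)=0$, and $W\geq0$ in $B_R^+$.

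By convexity in $x_n$ and Taylor's formula, for small $|x'|$,
\begin{align*}
W(x',0)&\geq\psi(x')+a(x')\rho(x')\\
&\geq\tfrac12x'^T\big(D^2\psi+aD^2\rho\big)(x')\,x'-C|x'|^{2+\beta}\geq C^{-1}|x'|^2 .
\end{align*}
Also $W(x',0)\leq\psi(x')+C\rho(x')\leq C|x'|^2$. Since $W_n$ is bounded, the hypotheses of the first part of Theorem B hold in a small half ball. In particular $0\leq W\leq C|x|^{1+\beta}$ in $B^+_{1/C}$.

The same argument applies at each boundary point $z=(z',-\rho(z'))$ near $0$, after the change of variables
\begin{align*}
x\mapsto\big(x'-z',\ x_n+\rho(z')+D\rho(z')\cdot(x'-z')\big),
\end{align*}
which preserves the equation and the derivative $W_n$. So if $\ell_z$ is the tangent affine function of $W$ at $z$, and $\Pi_z$ is the half space above the tangent plane of the boundary at $z$, then
\begin{align}\label{c1b}
0\leq W-\ell_z\leq C|x-z|^{1+\beta}\quad\text{in }\Pi_z\cap B_{1/C}(z).
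\end{align}

For small $r=|z'|$, the ball $B_{r/2}(re_n)$ lies in $\Pi_0\cap\Pi_z$. By (\ref{c1b}) at $0$ and at $z$, we have $|\ell_z|\leq Cr^{1+\beta}$ on this ball. Hence $|a(z')|\leq|D\ell_z|\leq C|z'|^\beta$. Using (\ref{c1b}) again, now at the point $(z',0)$, we find
\begin{align*}
W(z',0)&=\psi(z')+a(z')\rho(z')+O\big(\rho(z')^{1+\beta}\big)\\
&=\tfrac12z'^TD^2\psi(0)z'+O(|z'|^{2+\beta}).
\end{align*}
The second part of Theorem B now gives the conclusion.
\end{proof}

The second lemma carries a pointwise estimate on $\partial D$ into $\Omega$. It uses the classical fact that averages of translates of a solution are subsolutions; compare \cite{CL2}.

\begin{lemm}\label{global}
Let $u=u_c$, and let $\alpha,r\in(0,1]$. Suppose that
\begin{align*}
u-\ell_y\leq L|x-y|^{1+\alpha}\quad\text{in }\Pi_y\cap\overline{B_r(y)}\quad\text{for every }y\in\partial D.
\end{align*}
Then $|Du(x)-Du(z)|\leq C(1+L)|x-z|^\alpha$ for all $x,z\in\Omega$ with $|x-z|\leq r/C$, where $C=C(n,D,A,\alpha)$.
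\end{lemm}

\begin{proof}
Fix $e\in\R^n$ with $|e|\leq r/2$. Let $O$ be the set of points $x$ such that the segment $[x-e,x+e]$ does not meet $\bar D$. By the concavity of $\det^{1/n}$, the function
\begin{align*}
v(x)=\tfrac12\big(u(x+e)+u(x-e)\big)
\end{align*}
is a locally convex subsolution in $O$.

If $x\in\partial O$, the segment touches $\bar D$ at some $y\in\partial D$ without entering $D$. It therefore lies in $\Pi_y$, and $v(x)-u(x)\leq L(2|e|)^{1+\alpha}$. At infinity, $v-u\to\frac12e^TAe$. By the comparison principle,
\begin{align*}
u(x+e)+u(x-e)-2u(x)\leq C(1+L)|e|^{1+\alpha}\quad\text{for }x\in O .
\end{align*}

Now let $x\in\Omega$, $|e|\leq r$ and $e\cdot\nu(\pi(x))\geq0$. Then $[x,x+e]\subset\Omega$. Apply the last inequality to the segments $[x,x+2^{-j}e]$, multiply by $2^j$, and sum over $j\geq0$. This gives
\begin{align*}
0\leq u(x+e)-u(x)-Du(x)\cdot e\leq C(1+L)|e|^{1+\alpha}.
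\end{align*}

Finally let $t=|x-z|\leq r/C$. Since $\nu\circ\pi$ is Lipschitz, this estimate holds on the ball $B_t(x+4t\nu(\pi(x)))$ both for the tangent affine function of $u$ at $x$ and for the one at $z$. These two affine functions thus differ by at most $C(1+L)t^{1+\alpha}$ on a ball of radius $t$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} J. Bao and Q. Jiang, \emph{Existence and nonexistence for Hessian exterior Dirichlet problems with $k$-admissible asymptotic matrices}, arXiv:2606.28703.

\bibitem{BLZ} J. Bao, H. Li and L. Zhang, \emph{Monge-Amp\`ere equation on exterior domains}, Calc. Var. Partial Differential Equations 52 (2015), 39--63.

\bibitem{CL} L. Caffarelli and Y.Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

\bibitem{CL2} L. Caffarelli and Y.Y. Li, \emph{A Liouville theorem for solutions of the Monge-Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

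\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge-Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem{Calabi} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958), 105--126.

\bibitem{EK} T. Espin and A. Karakhanyan, \emph{Boundary estimates for solutions of the Monge-Amp\`ere equation satisfying Dirichlet-Neumann type conditions in annular domains}, arXiv:2006.09814.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

\bibitem{G} B. Guan, \emph{The Dirichlet problem for Monge-Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. 350 (1998), 4955--4971.

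\bibitem{GS} B. Guan and J. Spruck, \emph{Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature}, Ann. of Math. 138 (1993), 601--624.

\bibitem{HTW} G. Huang, L. Tang and X.-J. Wang, \emph{Regularity of free boundary for the Monge-Amp\`ere obstacle problem}, Duke Math. J. 173 (2024).

\bibitem{JTX} T. Jin, X. Tu and J. Xiong, \emph{Regularity and classification of the free boundary for a Monge-Amp\`ere obstacle problem}, arXiv:2504.21253.

\bibitem{J} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.

\bibitem{LL} Y.Y. Li and S. Lu, \emph{Existence and nonexistence to exterior Dirichlet problem for Monge-Amp\`ere equation}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1804.00239.

\bibitem{LX} Y.Y. Li and L. Xiao, \emph{Exterior Dirichlet problem for Hessian equations on a non-convex ring}, arXiv:2507.08993.

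\bibitem{P} A.V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata 1 (1972), 33--46.

\bibitem{S1} O. Savin, \emph{The obstacle problem for Monge Amp\`ere equation}, Calc. Var. Partial Differential Equations 22 (2005), 303--320.

\bibitem{S2} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation}, J. Amer. Math. Soc. 26 (2013), 63--99.

\bibitem{TW} N.S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge-Amp\`ere and affine maximal surface equations}, Ann. of Math. 167 (2008), 993--1028.

\bibitem{WB1} C. Wang and J. Bao, \emph{Necessary and sufficient conditions on existence and convexity of solutions for Dirichlet problems of Hessian equations on exterior domains}, Proc. Amer. Math. Soc. 141 (2013), 1289--1296.

\bibitem{WB2} C. Wang and J. Bao, \emph{Two necessary and sufficient conditions to the solvability of the exterior Dirichlet problem for the Monge-Amp\`ere equation}, arXiv:2401.11690.

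\end{thebibliography}

\end{document}
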